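\documentclass{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Real}{\mathbb R}

\begin{document}

\title[Two-dimensional Schr\"odinger-Newton bound states]{Bound states of two-dimensional Schr\"odinger-Newton equations by mass comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35Q55, 35Q40, 47J10}
\keywords{Schr\"odinger-Newton equations, ground state, uniqueness, mass comparison}

\begin{abstract}
We give a short, self-contained proof of Stubbe's theorem on the existence and uniqueness of ground states and of purely angular excitations for the planar Schr\"odinger-Newton system. Lines that bisect the mass yield both compactness and symmetry. Uniqueness follows from a self-improving inequality between enclosed masses. No Schwarz symmetrization, shooting argument, elliptic regularity or decay estimate is needed.
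\end{abstract}
\maketitle

\section{Introduction}
Let $\gamma>0$. A bound state of the planar Schr\"odinger-Newton system
\begin{equation}\label{SN}
 i\psi_t+\Delta\psi-\gamma\Phi\psi=0,\qquad \Phi=\frac1{2\pi}\ln|x|*|\psi|^2
\end{equation}
is a solution $\psi(t,x)=u(x)e^{-i\omega t}$. Its amplitude satisfies
\begin{equation}\label{stationary}
 -\Delta u+\frac{\gamma}{2\pi}\big(\ln|x|*|u|^2\big)u=\omega u.
\end{equation}
In three dimensions Lieb \cite{L77} proved that the energy at fixed mass has a minimizer, unique up to translations and a phase factor. The planar theorem is due to Stubbe \cite{S08}. His proof of existence and symmetry uses the P\'olya-Szeg\H{o} inequality, Riesz's rearrangement inequality with its cases of equality, and a variant for increasing kernels. For uniqueness he rescales to a universal system of ordinary differential equations and applies a theorem of Choquard, Stubbe and Vuffray \cite{CSV}. That theorem rests on uniqueness for a singular initial value problem, a no-crossing lemma and the decay of solutions at infinity. Later, Cingolani and Jeanjean \cite{CJ} obtained minimizers without rearrangement by a concentration argument. Cingolani and Weth \cite{CW} used moving planes to prove the symmetry of positive solutions that are not assumed to be minimizers, a question we do not treat. For general Choquard equations in dimension at least three, uniqueness has recently been derived from order-preserving properties of the linearized problem and a deformation argument \cite{XZZ,Ma}.

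In the present paper we reprove the results of \cite{S08} by more elementary means. We translate a function so that both coordinate axes bisect its mass. This normalization makes the energy coercive, and it also places a minimizer at its center of symmetry (theorem \ref{existence}). For uniqueness (theorem \ref{uniqueness}) we compare the masses $M_u(r)$, $M_v(r)$ which two positive radial solutions of equal total mass have inside the radius $r$. We show that for $\sigma\geq1$ the inequality
\begin{equation*}
 M_v(r)\leq\sigma^2M_u(\sigma r)\quad\text{for all }r>0
\end{equation*}
implies the same inequality with $\sqrt\sigma$ in place of $\sigma$. It holds for large $\sigma$, hence for $\sigma=1$, and by symmetry $u=v$. Frequencies and initial values are never compared. A single linear comparison lemma gives this implication and also all we need to know about the shape of solutions. Scaling then yields the admissible frequencies (theorem \ref{frequencies}) and the sharp logarithmic Hardy-Littlewood-Sobolev inequality (theorem \ref{HLS}). Finally, the same proof covers the purely angular excitations $u(r)e^{im\theta-i\omega t}$ (theorems \ref{angular} and \ref{universal}).

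Several ingredients are borrowed. Reflection in hyperplanes that bisect a constraint goes back to Lopes \cite{Lo}; see \cite{LM,FL} for nonlocal energies. Our trial function is the two-point rearrangement, applied to Choquard equations in \cite{MVS}. The splitting of the logarithm is that of \cite{BCV}, and lemma \ref{comparison} is a form of Sturm's comparison theorem. Enclosed masses are compared with those of dilated steady states in the study of Keller-Segel flows \cite{KY,CCV}. Improving a comparison constant until it equals one is the classical uniqueness method for monotone sublinear operators \cite{K,T}. What appears to be new is that this method applies to \eqref{stationary}, with dilations in the role of scalar multiples (lemma \ref{key}).

\section{Mathematical Framework}

\subsection{Functional setting}
As in \cite{S08} we work in the Hilbert space
\begin{equation*}
 X=\Big\{u\in H^1(\Real^2;\mathbb C):\ \int_{\Real^2}\ln(1+|x|)\,|u|^2\,dx<\infty\Big\}
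\end{equation*}
with its natural norm. It embeds compactly in $L^2$, by Rellich's theorem on discs and because the weight tends to infinity. Put
\begin{equation*}
 D(f,g)=\frac1{2\pi}\int_{\Real^2}\int_{\Real^2}\ln|x-y|\,f(x)g(y)\,dxdy.
\end{equation*}
The mass (or particle number) is $N(u)=\|u\|_2^2$, and the energy is
\begin{equation*}
 E(u)=T(u)+\frac\gamma2V(u),\qquad T(u)=\|\nabla u\|_2^2,\quad V(u)=D(|u|^2,|u|^2).
\end{equation*}
Write $D=D_+-D_-$, where $D_\pm$ is formed with the kernel $k_\pm(x)=\max(\pm\ln|x|,0)$. We have $k_+(x-y)\leq\ln(1+|x|)+\ln(1+|y|)$ and
\begin{equation}\label{bounds}
 |D_-(f,g)|\leq C\|f\|_1\|g\|_2,\qquad \|u\|_4^2\leq C\|u\|_2\|\nabla u\|_2 .
\end{equation}
The first bound is the Cauchy-Schwarz inequality, since $k_-\in L^2$, and the second is the standard Sobolev interpolation inequality. Hence $D(u_1u_2,u_3u_4)$ converges absolutely and is a bounded multilinear form on $X$. In particular, $E$ is of class $C^1$.

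\subsection{Radial solutions and scaling properties}
Fix an integer $m\geq0$; ground states correspond to $m=0$. For a function of $r=|x|$ let
\begin{equation*}
 L_mu=u''+\frac1r\,u'-\frac{m^2}{r^2}\,u,\qquad M_u(r)=\int_0^ru(s)^2s\,ds .
\end{equation*}
We call a positive $u\in C^2(0,\infty)$ an \emph{$m$-profile} if $N(u)<\infty$, if $u^2\leq C(1+|\ln r|)$ for some $C$, and if there is a potential $U$ with
\begin{equation}\label{profile}
 L_mu=Uu,\qquad rU'=\gamma M_u\qquad\text{for }r>0 .
\end{equation}

Suppose that a radial $u\in X$, $u\geq0$, $u\neq0$, is a weak solution of
\begin{equation}\label{EL}
 L_mu=Uu\quad\text{for }r>0,\qquad U=\frac\gamma{2\pi}\ln|x|*u^2-\omega .
\end{equation}
Then $u$ is an $m$-profile. Indeed, $u$ is continuous for $r>0$, and by the Cauchy-Schwarz inequality $|u(r)-u(1)|^2\leq|\ln r|\int_0^\infty u'(s)^2s\,ds$. By Newton's theorem the mean of $\ln|x-y|$ over the circle $|y|=s$ is $\ln\max(|x|,s)$, which gives $rU'=\gamma M_u$. The linear equation $L_mu=Uu$ thus has continuous coefficients on $(0,\infty)$, so $u$ is $C^2$ there. A zero of $u$ would be a double zero, so $u>0$.

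We use two scalings of an $m$-profile $u$. The function $u^s(r)=s^2u(sr)$ is again an $m$-profile, with mass $s^2N(u)$ and potential $s^2U(sr)$. The function $u_\sigma(r)=\sigma u(\sigma r)$ has the same mass as $u$, and with $U_\sigma(r)=\sigma^2U(\sigma r)$ it satisfies
\begin{equation}\label{dilation}
 L_mu_\sigma=U_\sigma u_\sigma,\qquad rU_\sigma'(r)=\gamma\sigma^2M_u(\sigma r),\qquad M_{u_\sigma}(r)=M_u(\sigma r).
\end{equation}

The next lemma says that a steeper potential has a more concentrated ground state.

\begin{lem}\label{comparison}
Let $u,v\in C^2(0,\infty)$ be positive, with $u^2=O(\ln r)$ as $r\to\infty$ and $v^2=O(|\ln r|)$ as $r\to0$. If $L_mu=Uu$, $L_mv=Wv$ and $U-W$ is nondecreasing, then $u/v$ is nonincreasing.
\end{lem}
\begin{proof}
The function $w=r(u'v-uv')$ satisfies $w'=r(U-W)uv$. Suppose that $w(R)=c>0$ for some $R$. According to the sign of $(U-W)(R)$, we have $w\geq c$ on $[R,\infty)$ or on $(0,R]$. That is,
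\begin{equation*}
 \Big(\frac vu\Big)'\leq-\frac c{ru^2}\ \text{ on }[R,\infty)\qquad\text{or}\qquad
 \Big(\frac uv\Big)'\geq\frac c{rv^2}\ \text{ on }(0,R].
\end{equation*}
Since $\int dr/(r|\ln r|)$ diverges at infinity and at zero, the quotient becomes negative in either case, which is impossible. Hence $w\leq0$.
\end{proof}

\begin{lem}\label{shape}
If $u$ is an $m$-profile, then $r^{-m}u$ is strictly decreasing and bounded.
\end{lem}
\begin{proof}
Since $L_mr^m=0$ and $U'>0$, lemma \ref{comparison} shows that $r^{-m}u$ is nonincreasing. It is not constant on any interval, because $U$ would vanish there. Next, $z=r^m\exp(-cr^{3/2})$ solves $L_mz=Zz$ with
\begin{equation*}
 Z=\tfrac94c^2r-c\,(3m+\tfrac94)\,r^{-1/2}.
\end{equation*}
By the definition of a profile, $U'=\gamma M_u/r$ is bounded. Thus $Z'\geq\frac94c^2\geq U'$ for large $c$. By lemma \ref{comparison}, $z/u$ is nonincreasing, so $u\leq Cz\leq Cr^m$ on $(0,1]$.
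\end{proof}

\section{Ground states}

\subsection{Existence of ground states}
For $\lambda>0$ we study the problem
\begin{equation}\label{min}
 e_0(\lambda)=\inf\{E(u):\ u\in X,\ N(u)=\lambda\}.
\end{equation}

\begin{thm}\label{existence}
The infimum \eqref{min} is attained by a nonnegative function. Every nonnegative minimizer is a translate of a $0$-profile. In particular, it is positive, radial and strictly decreasing about some point.
\end{thm}
\begin{proof}
We say that a line \emph{bisects} $u$ if $|u|^2$ has the same integral on both sides of it, and that $u$ is \emph{centered} if both coordinate axes bisect it. Every $u\in X$ has a centered translate.

\emph{Compactness.} Let $u$ be centered, with $N(u)=\lambda$. For $x\neq0$ choose $i$ such that $|x_i|\geq|x|/2$. The half-plane $\{y:x_iy_i\leq0\}$ carries the mass $\lambda/2$, and on it $|x-y|\geq|x|/2$. We use this to estimate $D_+$, and \eqref{bounds} to estimate $D_-$:
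\begin{equation}\label{coercive}
 E(u)\geq T(u)-C\gamma\lambda^{3/2}\,T(u)^{1/2}+\frac{\gamma\lambda}{8\pi}\int_{\Real^2}k_+(x/2)\,|u|^2\,dx .
\end{equation}
Since $E(|u|)\leq E(u)$, there is a minimizing sequence of centered functions $u_n\geq0$. By \eqref{coercive} it is bounded in $X$. A subsequence converges to some $u\geq0$ weakly in $X$, strongly in $L^2$ and almost everywhere. Then $N(u)=\lambda$, and by \eqref{bounds}
\begin{equation*}
 |D_-(u_n^2,u_n^2)-D_-(u^2,u^2)|\leq C\|u_n^2-u^2\|_1\,\|u_n^2+u^2\|_2\to0 .
\end{equation*}
Weak lower semicontinuity of $T$ and Fatou's lemma for $D_+$ give $E(u)=e_0(\lambda)$.

\emph{Symmetry.} Let $u\geq0$ be any minimizer and let the line $\ell$ bisect it. We claim that $u$ is symmetric about $\ell$. Denote by $y\mapsto y'$ the reflection in $\ell$ and by $H$ one side of $\ell$, and let $\varepsilon=1$ on $H$ and $\varepsilon=-1$ on the other side. Split $u=a+b$ into its even part $a\geq0$ and its odd part $b$, and put
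\begin{equation*}
 v=a+\varepsilon|b| .
\end{equation*}
Since $b$ has zero trace on $\ell$, the odd function $\varepsilon|b|$ lies in $X$ and has the same $T$ and $N$ as $b$. Even and odd functions are orthogonal for each of the forms $T$, $N$ and $D$. Hence $T(v)=T(u)$ and $N(v)=N(u)$. Moreover, $u^2$ and $v^2$ have the same even part $a^2+b^2$, and their odd parts are $h=2ab$ and $\varepsilon|h|$. Folding the integrals onto $H$, we obtain
\begin{equation*}
\begin{split}
 0\leq V(v)-V(u)&=D(\varepsilon|h|,\varepsilon|h|)-D(h,h)\\
 &=-\frac1\pi\int_H\int_H\ln\frac{|x-y'|}{|x-y|}\,\Big(|h(x)h(y)|-h(x)h(y)\Big)\,dxdy .
\end{split}
\end{equation*}
The logarithm is strictly positive, so $h$ does not change sign in $H$. But $\int_Hh=0$, because $\ell$ bisects $u$. Thus $h=0$, which proves the claim.

Now translate $u$ so that it is centered. It is symmetric about both axes, so $u(-x)=u(x)$. Every line through the origin therefore bisects $u$ and is a line of symmetry. Hence $u$ is radial. Its Euler-Lagrange equation is \eqref{EL} with $m=0$, so $u$ is a $0$-profile, and lemma \ref{shape} applies.
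\end{proof}

\subsection{Uniqueness of ground states}
Let $Q_\lambda$ be a $0$-profile which minimizes \eqref{min}.

\begin{thm}\label{uniqueness}
The minimizers of \eqref{min} are exactly the functions $e^{i\alpha}Q_\lambda(x-x_0)$ with $\alpha\in\Real$ and $x_0\in\Real^2$.
\end{thm}

The main step is valid for every $m\geq0$.

\begin{lem}\label{key}
Two $m$-profiles with the same mass coincide.
\end{lem}
\begin{proof}
Let $u,v$ be the profiles and $U,W$ their potentials. For $\sigma\geq1$ consider the statement
\begin{equation}\label{S}
 M_v(r)\leq\sigma^2M_u(\sigma r)\quad\text{for all }r>0 .
\end{equation}
The quotient $M_v/M_u$ tends to $1$ at infinity, and by lemma \ref{shape} it has a finite limit at zero. So it is bounded, and \eqref{S} holds for large $\sigma$.

Assume \eqref{S}. By \eqref{dilation} it says precisely that $U_\sigma'\geq W'$, so $u_\sigma/v$ is nonincreasing by lemma \ref{comparison}. The derivative of $M_{u_\sigma}-M_v$ can therefore change sign only from plus to minus. Since $M_{u_\sigma}-M_v$ vanishes at zero and at infinity, it is nonnegative. We have gained the factor $\sigma^2$:
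\begin{equation}\label{gain}
 M_v(r)\leq M_u(\sigma r)\quad\text{for all }r>0 .
\end{equation}
For $t\geq1$ lemma \ref{shape} gives $u(tr)\leq t^mu(r)$, hence $M_u(tr)\leq t^{2m+2}M_u(r)$. Write $\sigma=t^{m+2}$ and $\tau=t^{m+1}$. Then \eqref{gain} yields
\begin{equation*}
 M_v(r)\leq M_u(t\tau r)\leq\tau^2M_u(\tau r).
\end{equation*}
This is \eqref{S} with $\tau=\sigma^{(m+1)/(m+2)}$ in place of $\sigma$. Iterating and passing to the limit, we get \eqref{S} with $\sigma=1$, that is, $M_v\leq M_u$. Exchanging $u$ and $v$ gives $M_u=M_v$, and so $u=v$.
\end{proof}

\begin{proof}[Proof of theorem \ref{uniqueness}]
The listed functions are clearly minimizers. If $v$ is a minimizer, then so is $|v|$, and $T(v)=T(|v|)$. By theorem \ref{existence} and lemma \ref{key} we have $|v|=Q_\lambda$ after a translation. Write $v=gQ_\lambda$ with $g\in H^1_{\rm loc}(\Real^2\setminus\{0\})$ and $|g|=1$. Then $|\nabla v|^2=|\nabla Q_\lambda|^2+Q_\lambda^2|\nabla g|^2$, so $g$ is constant.
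\end{proof}

\subsection{Dependence on parameters and admissible frequencies}
The consequences drawn in \cite{S08} now follow by scaling. For any $u\in X$ of mass $\lambda$, the function $u^s(x)=s^2u(sx)$ has mass $s^2\lambda$ and energy $s^4\big(E(u)-\frac{\gamma\lambda^2}{4\pi}\ln s\big)$. The substitution $u\mapsto\sqrt\gamma\,u$ shows that $\gamma e_0(\lambda)$ depends only on $\gamma\lambda$. Hence there is an absolute constant $\Lambda_0>0$ such that
\begin{equation}\label{e0}
 e_0(\lambda)=\frac{\gamma\lambda^2}{16\pi}\Big(1-2\ln\frac{\gamma\lambda}{\Lambda_0}\Big).
\end{equation}
The function $t\mapsto E(tQ_\lambda)-e_0(t^2\lambda)$ is minimal at $t=1$, and $E'(Q_\lambda)=\omega N'(Q_\lambda)$. The frequency of $Q_\lambda$ is therefore
\begin{equation}\label{omega}
 \omega=e_0'(\lambda)=-\frac{\gamma\lambda}{4\pi}\ln\frac{\gamma\lambda}{\Lambda_0}.
\end{equation}

\begin{thm}\label{frequencies}
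Let $\omega^*=\Lambda_0/(4\pi e)$. Equation \eqref{stationary} has exactly one positive radial solution in $X$ if $\omega\leq0$ or $\omega=\omega^*$. It has exactly two, of different masses, if $0<\omega<\omega^*$, and none if $\omega>\omega^*$.
\end{thm}
\begin{proof}
Such a solution is a $0$-profile, so by lemma \ref{key} it is one of the $Q_\lambda$. As $\lambda$ runs through $(0,\infty)$, the right side of \eqref{omega} increases strictly from $0$ to $\omega^*$ and then decreases strictly to $-\infty$.
\end{proof}

\section{A logarithmic Hardy-Littlewood-Sobolev inequality}
As in \cite{S08}, formula \eqref{e0} can be put in a scale invariant form.

\begin{thm}\label{HLS}
Every $u\in X$ of mass $\lambda>0$ satisfies
\begin{equation}\label{logHLS}
 -V(u)\leq\frac{\lambda^2}{4\pi}\ln\frac{8\pi T(u)}{\Lambda_0\lambda}+\frac{\lambda^2}{8\pi},
\end{equation}
with equality for $u=Q_\lambda$.
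\end{thm}
\begin{proof}
For every $\gamma>0$ we have $-V(u)\leq\frac2\gamma\big(T(u)-e_0(\lambda)\big)$. By \eqref{e0} the right side is smallest at $\gamma=8\pi T(u)/\lambda^2$, which gives \eqref{logHLS}. For $Q_\lambda$ one of these bounds is an equality, hence so is the smallest.
\end{proof}

\section{Purely angular excitations}
For $m\geq1$ let $X_m$ be the space of radial $u\in X$ with $u/r\in L^2(\Real^2)$. The energy of $u(r)e^{im\theta}$ is
\begin{equation*}
 E_m(u)=E(u)+m^2\int_{\Real^2}\frac{|u|^2}{r^2}\,dx .
\end{equation*}

\begin{thm}\label{angular}
For every $\lambda>0$ the functional $E_m$ has a minimizer on the set $\{u\in X_m:N(u)=\lambda\}$. Up to a constant phase factor, the minimizer is unique and is an $m$-profile.
\end{thm}
\begin{proof}
Radial functions are centered. The additional term in $E_m$ is nonnegative, depends only on $|u|$, and is lower semicontinuous by Fatou's lemma. The compactness step of theorem \ref{existence} therefore gives a nonnegative minimizer. Any nonnegative minimizer solves \eqref{EL}, so it is an $m$-profile and is unique by lemma \ref{key}. The phase of a general minimizer is constant as in the proof of theorem \ref{uniqueness}.
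\end{proof}

In \cite{S08} uniqueness is also stated for the regular solutions of the universal system
\begin{equation}\label{univ}
 L_mu=(W-1)u,\qquad W''+\frac1r\,W'=u^2,\qquad W(0)=W'(0)=0 .
\end{equation}
We did not need this statement, but we can recover it.

\begin{thm}\label{universal}
For every $m\geq0$ the system \eqref{univ} has exactly one solution for which $u$ is positive on $(0,\infty)$, bounded near the origin, and tends to zero at infinity.
\end{thm}
\begin{proof}
Take $\gamma=1$ and $U=W-1$. For positive $u$ bounded near the origin, \eqref{univ} is the same as \eqref{profile} with $U(0)=-1$. Since $rU'=M_u$ is positive and increasing, $U\to\infty$. Hence $(ru')'\geq ru$ for large $r$, and $u$ is eventually monotone. Each of the conditions $u\to0$ and $N(u)<\infty$ forces $u'\leq0$ for large $r$. This in turn gives $\int^\infty ru\,dr<\infty$, which implies both conditions. In view of lemma \ref{shape}, the solutions in question are thus exactly the $m$-profiles with $U(0)=-1$.

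An $m$-profile $u$ exists by theorems \ref{existence} and \ref{angular}. By lemma \ref{key} every other one has the form $u^s$, with potential $s^2U(sr)$. So it suffices to show that $U(0)<0$. The function $f=r^{-m}u$ is bounded and satisfies $(r^{2m+1}f')'=r^{2m+1}Uf$. Hence
\begin{equation*}
 r^{2m+1}f'(r)=\int_0^rs^{2m+1}U(s)f(s)\,ds ,
\end{equation*}
since a nonzero constant of integration would make $f$ unbounded. As $f$ decreases and $U$ increases, $U(0)<0$.
\end{proof}

To compare constants with \cite{S08}, let $u$ be this solution for $m=0$, and put $N_*=N(u)$ and $I_*=\int_0^\infty u(s)^2s\ln s\,ds$. By \eqref{EL} its frequency is $1+I_*$, so \eqref{omega} gives $\Lambda_0=N_*\exp\big(4\pi(1+I_*)/N_*\big)$. With this value, \eqref{e0}, \eqref{logHLS} and $\omega^*$ take the form given there.

\begin{thebibliography}{99}

\bibitem{BCV} D. Bonheure, S. Cingolani, J. Van Schaftingen, \emph{The logarithmic Choquard equation: sharp asymptotics and nondegeneracy of the groundstate}, J. Funct. Anal. \textbf{272} (2017), 5255--5281.

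\bibitem{CCV} J. A. Carrillo, D. Castorina, B. Volzone, \emph{Ground states for diffusion dominated free energies with logarithmic interaction}, SIAM J. Math. Anal. \textbf{47} (2015), 1--25.

\bibitem{CSV} Ph. Choquard, J. Stubbe, M. Vuffray, \emph{Stationary solutions of the Schr\"odinger-Newton model -- an ODE approach}, Differential Integral Equations \textbf{21} (2008), 665--679.

\bibitem{CJ} S. Cingolani, L. Jeanjean, \emph{Stationary waves with prescribed $L^2$-norm for the planar Schr\"odinger-Poisson system}, SIAM J. Math. Anal. \textbf{51} (2019), 3533--3568.

\bibitem{CW} S. Cingolani, T. Weth, \emph{On the planar Schr\"odinger-Poisson system}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{33} (2016), 169--197.

\bibitem{FL} R. L. Frank, E. H. Lieb, \emph{Spherical reflection positivity and the Hardy-Littlewood-Sobolev inequality}, Contemp. Math. \textbf{545} (2011), 89--102.

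\bibitem{KY} I. Kim, Y. Yao, \emph{The Patlak-Keller-Segel model and its variations: properties of solutions via maximum principle}, SIAM J. Math. Anal. \textbf{44} (2012), 568--602.

\bibitem{K} M. A. Krasnosel'ski\u{\i}, \emph{Positive Solutions of Operator Equations}, Noordhoff, Groningen, 1964.

\bibitem{L77} E. H. Lieb, \emph{Existence and uniqueness of the minimizing solution of Choquard's nonlinear equation}, Stud. Appl. Math. \textbf{57} (1977), 93--105.

\bibitem{Lo} O. Lopes, \emph{Radial symmetry of minimizers for some translation and rotation invariant functionals}, J. Differential Equations \textbf{124} (1996), 378--388.

\bibitem{LM} O. Lopes, M. Mari\c{s}, \emph{Symmetry of minimizers for some nonlocal variational problems}, J. Funct. Anal. \textbf{254} (2008), 535--592.

\bibitem{Ma} S. Ma, \emph{Uniqueness and classification of positive solutions to Choquard equations}, arXiv:2612.45646.

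\bibitem{MVS} V. Moroz, J. Van Schaftingen, \emph{Groundstates of nonlinear Choquard equations: existence, qualitative properties and decay asymptotics}, J. Funct. Anal. \textbf{265} (2013), 153--184.

\bibitem{S08} J. Stubbe, \emph{Bound states of two-dimensional Schr\"odinger-Newton equations}, arXiv:0807.4059.

\bibitem{T} A. C. Thompson, \emph{On certain contraction mappings in a partially ordered vector space}, Proc. Amer. Math. Soc. \textbf{14} (1963), 438--443.

\bibitem{XZZ} J. Xia, C. Zhang, X. Zhang, \emph{Positive solutions to the nonlinear Choquard equation: symmetry, uniqueness, and nondegeneracy}, arXiv:2611.05138.

\end{thebibliography}

\end{document}
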